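\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\OI}{\mathcal{O}_\infty}
\newcommand{\Otwo}{\mathcal{O}_2}
\newcommand{\whatA}{\widehat{\mathcal{A}}}
\newcommand{\Univ}{C^*_{\mathrm{univ}}(\T,\{t_j\}_{j\in\N})}
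\newcommand{\K}{\operatorname{K}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\Exts}{\operatorname{Ext}_{\mathrm{s}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}

\title{On a direct approach to reciprocal Kirchberg algebras\\
and uniquely ergodic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Sogabe described reciprocal Kirchberg algebras by generators and relations.
They deduced that a unital UCT Kirchberg algebra with finitely generated K-groups has an
aperiodic ergodic automorphism with exactly one invariant state, and that this state is pure.
We give short, independent proofs of both theorems.
The first is obtained by conjugating with one of the generators.
For the second we build the automorphism on the given algebra as a limit of periodic inner
automorphisms. This takes only comparison of projections and $\OI$-absorption.
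No K-theory or classification is involved, and the result holds for every unital Kirchberg algebra.
\end{abstract}

{\it Mathematics Subject Classification}: Primary 46L55; Secondary 46L40, 46L80.

{\it Keywords and phrases}: Kirchberg algebra, reciprocal dual, unique ergodicity,
pure state, periodic approximation.

\section{Introduction}

This paper gives simpler proofs of the two main theorems of K.~Matsumoto and T.~Sogabe in \cite{MS}.
One theorem presents the reciprocal dual of a Kirchberg algebra as a universal $C^*$-algebra.
The other produces a uniquely ergodic automorphism of a Kirchberg algebra.
In \cite{MS} the second rests on the first. Here it is proved separately, by an elementary construction.

Reciprocality arose in Sogabe's work \cite{Sogabe} on homotopy groups of automorphism groups.
It assigns to a unital UCT Kirchberg algebra $\A$ with finitely generated $\K$-groups another such
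algebra $\whatA$, whose $\K$-groups are the strong extension groups of $\A$.
For simple Cuntz--Krieger algebras, generators and relations for $\whatA$ were found in \cite{MS3}.

To state the general result, call $(\T,e)$ an {\it admissible pair}\/ if $\T$ is a separable unital
nuclear UCT $C^*$-algebra having the compact operators $\calK$ as an essential ideal, and $e\in\calK$
is a minimal projection. Consider the relations
\begin{equation}\label{eq:rel}
t_1^*t_1=1,\qquad t_1t_1^*=e,\qquad t_j^*t_j=1_\T,\qquad
1_\T+\sum_{i=2}^{j}t_it_i^*\le 1\qquad (j\ge2).
\end{equation}
A {\it solution}\/ in a nonzero unital $C^*$-algebra $\calU$ consists of a $*$-homomorphism
$\rho:\T\to\calU$ and elements $t_j\in\calU$, $j\in\N$, which satisfy \eqref{eq:rel} with
$\rho(e),\rho(1_\T)$ in place of $e,1_\T$.
The relations force $t_j\neq0$ for all $j$, so the inequalities are automatically strict, as required in \cite{MS}.
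We write $\Univ$ for the universal $C^*$-algebra generated by a solution.

\begin{theorem}[{\cite[Theorem 1.1]{MS}}]\label{thm:universal}
Suppose that $\A$ is a unital UCT Kirchberg algebra whose $\K$-groups are finitely generated.
Then there is an admissible pair $(\T,e)$ with
\begin{equation}\label{eq:data}
(\K_0(\T),[e]_0,\K_1(\T))\cong(\Exts^1(\A),[\iota_\A(1)]_s,\Exts^0(\A)),
\end{equation}
and the following hold for every such pair.
\begin{enumerate}[\rm (i)]
\item $\Univ$ is isomorphic to $\whatA$ and contains $\T$ faithfully.
The $C^*$-algebra generated by any solution of \eqref{eq:rel} is canonically isomorphic to it.
\item The inclusion of $\T$ induces
$(\K_0(\T),[e]_0,\K_1(\T))\cong(\K_0(\whatA),[1_{\whatA}]_0,\K_1(\whatA))$.
In particular, all pairs satisfying \eqref{eq:data} give isomorphic universal algebras.
\end{enumerate}
\end{theorem}

As in \cite{MS}, we identify the universal algebra with a corner of a Toeplitz--Pimsner algebra.
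There this is done by an induction on words, which finds generators of the corner, followed by a
dilation of each solution to a larger Hilbert space.
We replace both steps by the three identities \eqref{eq:three}.
We also write down $\T$ explicitly, so the duality theorem for extensions \cite{PS} is not needed,
and we check simplicity directly instead of quoting \cite{Kumjian}.

We turn to automorphisms. One calls $\alpha$ {\it ergodic}\/ if it fixes only the scalars,
{\it aperiodic}\/ if none of its nonzero powers is inner, and {\it uniquely ergodic}\/ if it has exactly
one invariant state.
Carey--Evans \cite{CE} found ergodic automorphisms of Cuntz algebras, and Abadie--Dykema \cite{AD}
proved unique ergodicity of free shifts.
Matsumoto and Sogabe \cite{MS4} obtained an aperiodic ergodic automorphism of every unital Kirchberg
algebra from a shift on a Toeplitz--Pimsner algebra.
Assuming the UCT and finite generation of the $\K$-groups, they showed in \cite[Theorem 1.2]{MS} that
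its invariant state is unique and pure. The following statement has neither assumption.

\begin{theorem}\label{thm:ergodic}
Every unital Kirchberg algebra has an aperiodic ergodic automorphism $\theta$ with exactly one
invariant state $\varphi$. The state $\varphi$ is pure, and it is also the only $\theta^k$-invariant
state for each $k\ne0$.
\end{theorem}

The proof in \cite{MS} goes through the duality $\A\cong\widehat{\whatA}$, Theorem \ref{thm:universal}
(and so the Kirchberg--Phillips classification), and a case analysis of words in the generators.
Our proof, in Sections \ref{sec:aut} and \ref{sec:states}, uses none of these.
We construct $\theta$ together with projections $p_0\le p_1\le\cdots$ so large that at most one
state vanishes on all of them, and such that $p_n$ dominates the sum of $p_{n-1}$ and an approximate
translate of $p_{n-1}$ under a power of $\theta$.
For an invariant state $\psi$, the number $c=\lim\psi(p_n)$ then satisfies $c\ge2c$, so $c=0$.
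All assertions of the theorem follow from this.

\begin{remark}
Several ideas below are borrowed.
The bimodule and the corner in Section \ref{sec:univ}, and the generators on the right-hand sides of
\eqref{eq:three}, come from \cite{MS3,MS}, which build on \cite{Kumjian}.
Taking a limit of periodic systems with rapidly growing periods is the method of Anosov--Katok \cite{AK}.
Singling out a pure state by a decreasing sequence of projections is a form of excision \cite{AAP}.
Inner perturbations which make an action ergodic were obtained, by other methods, in \cite{MV} for
von Neumann algebras and in \cite{MS4} for Kirchberg algebras.
\end{remark}

In what follows, a Kirchberg algebra is a separable nuclear simple purely infinite $C^*$-algebra.
The UCT is assumed only where it is mentioned. We put $\N=\{1,2,\dots\}$ and $\ell^2=\ell^2(\N)$,
with standard basis $\{\delta_j\}$.

\section{Review of the results used}\label{sec:review}

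The proof of Theorem \ref{thm:ergodic} quotes only the following two facts.

\begin{enumerate}
\item[(F1)] (\cite{Cuntz81}, \cite[Section 4.1]{Rordam}.)
A unital $C^*$-algebra other than $\bbC$ is simple and purely infinite if and only if for each nonzero
$b\ge0$ there is $z$ with $z^*bz=1$.
In such an algebra, each nonzero hereditary subalgebra contains a nonzero projection, and each
projection is equivalent to a proper subprojection of any given nonzero projection.

\item[(F2)] (\cite[Theorem 3.15]{KP}, \cite[Theorem 7.2.6]{Rordam}.)
Every Kirchberg algebra $\A$ satisfies $\A\cong\A\otimes\OI$, and $\OI\cong\bigotimes_{n\in\N}\OI$.
\end{enumerate}

For Theorem \ref{thm:universal} we use (F1), basic $\K$-theory and permanence properties of nuclear UCT
algebras \cite{Blackadar}, and three more facts, all of which are also inputs of \cite{MS}.

Let $\T$ be a separable unital $C^*$-algebra and $X$ a full, countably generated Hilbert $\T$-module
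with a faithful unital left action of $\T$.
The Toeplitz--Pimsner algebra of $X$ is generated by $\T$ and the creation operators $L_x$, $x\in X$,
on the Fock module $\T\oplus X\oplus X^{\otimes2}\oplus\cdots$.
They satisfy $aL_xb=L_{axb}$ and $L_x^*L_y=\langle x,y\rangle$ for $a,b\in\T$.

\begin{enumerate}
\item[(F3)] (\cite[Theorems 3.4 and 4.4]{Pimsner}, \cite[Theorem 4.6.25]{BO}.)
Let $\B$ be the Toeplitz--Pimsner algebra of $X$.
If a $*$-homomorphism $\rho:\T\to\calU$ and a linear map $\tau:X\to\calU$ satisfy
\begin{equation}\label{eq:rep}
\tau(axb)=\rho(a)\tau(x)\rho(b),\qquad \tau(x)^*\tau(y)=\rho(\langle x,y\rangle),
\end{equation}
then $\rho$ extends to a $*$-homomorphism $\B\to\calU$ sending $L_x$ to $\tau(x)$.
The inclusion $\T\subset\B$ is a $\KK$-equivalence, and $\B$ is nuclear if $\T$ is.

\item[(F4)] (Kirchberg--Phillips; \cite{Phillips}, \cite[Theorem 8.4.1]{Rordam}.)
Unital UCT Kirchberg algebras with isomorphic triples $(\K_0,[1]_0,\K_1)$ are isomorphic.

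\item[(F5)] (\cite[Corollary 2.3]{MS3}.)
For $\A$ as in Theorem \ref{thm:universal}, the reciprocal dual $\whatA$ is the unital UCT Kirchberg algebra with
\[
(\K_0(\whatA),[1_{\whatA}]_0,\K_1(\whatA))\cong(\Exts^1(\A),[\iota_\A(1)]_s,\Exts^0(\A)).
\]
\end{enumerate}

Here $\Exts^i(\A)=\KK^{i+1}(C_\A,\bbC)$, where $C_\A$ is the mapping cone of the unital inclusion
$\bbC\to\A$, and $\iota_\A:\Z\to\Exts^1(\A)$ is induced by the quotient map $C_\A\to\bbC$.
One may take (F5) as the definition of $\whatA$. Nothing else about these groups will be used.

\section{Universality of the reciprocal dual $\whatA$}\label{sec:univ}

Fix an admissible pair $(\T,e)$. Since $e\T e=\bbC e$, the formula
$\xi^*\eta=\langle\xi,\eta\rangle e$ makes $H=\T e$ a Hilbert space.
Left multiplication represents $\T$ on $H$, and does so faithfully because $e$ generates the essential
ideal $\calK$. Let $X=H\otimes\ell^2\otimes\T$, where $\T$ acts from the left on $H$ and from the right on
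$\T$, and
\[
\langle\xi\otimes\delta_i\otimes a,\ \eta\otimes\delta_j\otimes b\rangle
=\delta_{i,j}\langle\xi,\eta\rangle\,a^*b .
\]
Let $\B$ be the Toeplitz--Pimsner algebra of $X$.
The first lemma is a case of \cite[Theorem 2.8]{Kumjian}.
We prove it by compressing with isometries, in the manner of \cite{Cuntz77}.

\begin{lemma}\label{lem:simple}
The $C^*$-algebra $\B$ is simple and purely infinite.
\end{lemma}

\begin{proof}
Let $\Omega=1_\T$ be the vacuum vector and put $E(b)=\langle\Omega,b\Omega\rangle\in\T$ for $b\in\B$.
For a unit vector $\xi\in H$, the isometries $V_j=L_{\xi\otimes\delta_j\otimes1}$ satisfy
\begin{equation}\label{eq:compress}
\lim_{j\to\infty}\|V_j^*bV_j-\langle\xi,E(b)\xi\rangle1\|=0\qquad(b\in\B).
\end{equation}
Indeed, $\B$ is the closed span of $\T$ and the products
$L_{x_1}\cdots L_{x_m}L_{y_1}^*\cdots L_{y_n}^*$ with $m+n\ge1$.
For $b\in\T$ we have $V_j^*bV_j=\langle\xi,b\xi\rangle1$.
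On the products $E$ vanishes, and \eqref{eq:compress} holds because
$\|V_j^*L_x\|=\|\langle\xi\otimes\delta_j\otimes1,x\rangle\|\to0$ for each $x\in X$.

Now let $b\ge0$ be nonzero. As $\B\Omega$ is dense in the Fock module, $E(c^*bc)\ne0$ for some $c\in\B$.
Choose $\xi$ with $\langle\xi,E(c^*bc)\xi\rangle>0$.
By \eqref{eq:compress}, $d=V_j^*c^*bcV_j$ is invertible for large $j$, and $z=cV_jd^{-1/2}$ satisfies $z^*bz=1$.
\end{proof}

\begin{proposition}\label{prop:corner}
Suppose that $\calU$ is generated by a solution $(\rho,\{t_j\}_{j\in\N})$ of \eqref{eq:rel}.
Then $\calU\cong e\B e$. Moreover, $\rho$ is injective and induces an isomorphism
\[
(\K_0(\T),[e]_0,\K_1(\T))\cong(\K_0(\calU),[1_\calU]_0,\K_1(\calU)).
\]
\end{proposition}

\begin{proof}
Put $p=\rho(1_\T)$, $f=\rho(e)$, and
\[
s_1=t_1p,\qquad s_j=t_1t_j\quad(j\ge2).
\]
By \eqref{eq:rel}, the projections $p,\,t_2t_2^*,\,t_3t_3^*,\dots$ are mutually orthogonal.
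Hence $s_i^*s_j=\delta_{i,j}p$ and $fs_j=s_j=s_jp$.
Define $\tau(\xi\otimes\delta_j\otimes a)=\rho(\xi)s_j\rho(a)$. For $\xi,\eta\in H$,
\[
s_i^*\rho(\xi^*\eta)s_j=\langle\xi,\eta\rangle s_i^*fs_j=\delta_{i,j}\langle\xi,\eta\rangle p .
\]
So $\tau$ satisfies \eqref{eq:rep} on the span of these tensors, and extends to $X$ by continuity.
By (F3), $\rho$ extends to a $*$-homomorphism $\Phi:\B\to\calU$ whose image contains every $s_j$.
It is injective by Lemma \ref{lem:simple}, since $f\ne0$.

The map $x\mapsto t_1xt_1^*$ is an isomorphism of $\calU$ onto $f\calU f$.
On the generators $\rho(a)$, $t_1$ and $t_j$ $(j\ge2)$ it is given by
\begin{equation}\label{eq:three}
t_1\rho(a)t_1^*=s_1\rho(a)s_1^*,\qquad
t_1t_1t_1^*=s_1f,\qquad
t_1t_jt_1^*=s_js_1^* .
\end{equation}
The right-hand sides lie in $\Phi(\B)$. Thus $f\calU f\subset\Phi(\B)$, and
\[
\calU\cong f\calU f=\Phi(e\B e)\cong e\B e .
\]
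The corners $e\B e\subset\B$ and $f\calU f\subset\calU$ are full, because $\B$ is simple and $t_1^*ft_1=1$.
Therefore $\Phi$ induces an isomorphism on $\K$-theory, and by (F3) so does $\rho$.
Finally, $t_1$ shows that $[f]_0=[1_\calU]_0$.
\end{proof}

It remains to find an admissible pair with prescribed $\K$-theory.

\begin{lemma}\label{lem:exist}
For each separable unital nuclear UCT $C^*$-algebra $\D$ there is an admissible pair $(\T,e)$ with
$(\K_0(\T),[e]_0,\K_1(\T))\cong(\K_0(\D),[1_\D]_0,\K_1(\D))$.
\end{lemma}

\begin{proof}
Let $S$ be the unilateral shift on $\ell^2$ and $\J=C^*(1-S)$. Then $\J\supset\calK(\ell^2)$ and $\K_*(\J)=0$.
Represent $\Otwo$ unitally on $\ell^2$. The algebra
$\W=\J\otimes\calK(\ell^2)+1\otimes\Otwo$ acts unitally on $H_1=\ell^2\otimes\ell^2$ and contains $\calK(H_1)$.
As an extension of $\Otwo$ by $\J\otimes\calK$, it has $\K_*(\W)=0$.
So $\Q=\W/\calK(H_1)$ has $\K_0(\Q)=0$, and the index map $\K_1(\Q)\to\K_0(\calK(H_1))=\Z[e_1]_0$ is
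bijective, where $e_1$ is a rank one projection.

Represent $\D$ faithfully on a separable Hilbert space $H_2$ so that $\D\cap\calK(H_2)=0$ and
$e_2=1-1_\D$ has rank one. The unital algebra $\E=\D+\calK(H_2)$ is a split extension of $\D$, so
$\K_0(\E)=\K_0(\D)\oplus\Z[e_2]_0$ and $\K_1(\E)=\K_1(\D)$. Put
\[
\T=\calK(H_1)\otimes\E+\W\otimes1,\qquad e=e_1\otimes e_2 .
\]
This algebra acts on $H_1\otimes H_2$, contains the identity and all compact operators, and is an
extension of $\Q$ by $\calK(H_1)\otimes\E$. Hence $(\T,e)$ is admissible.
By naturality under $w\mapsto w\otimes1$, the index map of this extension sends a generator of
$\K_1(\Q)\cong\Z$ to $[1_\E]_0=[1_\D]_0+[e_2]_0$. In particular it is injective.
The six-term sequence gives $\K_1(\T)\cong\K_1(\D)$ and
\[
\K_0(\T)\cong\bigl(\K_0(\D)\oplus\Z[e_2]_0\bigr)\big/\,\Z\bigl([1_\D]_0+[e_2]_0\bigr)\cong\K_0(\D).
\]
Here $[e]_0$ goes to $-[1_\D]_0$, and we compose with $-\id$.
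\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Lemma \ref{lem:exist} for $\D=\whatA$, together with (F5), gives an admissible pair satisfying \eqref{eq:data}.
Take any such pair. Then \eqref{eq:rel} has a solution on $\bigoplus_{j\in\N}(H\otimes\ell^2)$.
Let $\rho$ be the action of $\T$ on the first summand, let $t_j$ for $j\ge2$ be the partial isometry from
the first summand onto the $j$-th, and let $t_1$ be an isometry onto the range of $\rho(e)$, which is
infinite dimensional.

So $\Univ$ is nonzero, and by Proposition \ref{prop:corner} it contains $\T$ and is isomorphic to $e\B e$.
By Lemma \ref{lem:simple} and (F3), $\B$ is a UCT Kirchberg algebra, and hence so is its corner $e\B e$.
In particular $\Univ$ is simple, so its canonical map onto the algebra generated by any solution is an isomorphism.
Proposition \ref{prop:corner} also identifies its triple $(\K_0,[1]_0,\K_1)$ with \eqref{eq:data}, through
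the inclusion of $\T$. By (F4) and (F5) it is isomorphic to $\whatA$. This proves (i) and (ii).
\end{proof}

\section{Automorphisms as limits of periodic ones}\label{sec:aut}

This section and the next are independent of Section \ref{sec:univ}.
In the first two lemmas, $\calC$ is a unital simple purely infinite $C^*$-algebra.
The first is the main step. It perturbs a periodic unitary slightly, so that some power
moves a given projection off itself.

\begin{lemma}\label{lem:move}
Let $w\in\calC$ be a unitary with $w^k=1$, where $k\in\N$, and with spectral projections $f_\zeta$ $(\zeta^k=1)$.
Let $p$ be a projection commuting with $w$ such that $f_\zeta(1-p)\ne0$ for every $k$-th root of unity $\zeta$.
Then there are projections $h$ and $r\ne0$ in $\calC$ such that $u=\exp(\pi ih/k)\,w$ satisfies
\[
u^{2k}=1,\qquad ur=r,\qquad p+u^kpu^{-k}\le1-r .
\]
\end{lemma}

\begin{proof}
By (F1), choose a partial isometry $x_\zeta$ from $f_\zeta p$ onto a proper subprojection of $f_\zeta(1-p)$.
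Then $x=\sum_\zeta x_\zeta$ commutes with $w$, and $x^*x=p$, $xx^*\le1-p$. Put
\[
h=\tfrac12(p+xx^*-x-x^*),\qquad r=f_1(1-p-xx^*)\ne0 .
\]
The elements $p,x,x^*,xx^*$ are $2\times2$ matrix units. So $h$ is a projection below $p+xx^*$, and
conjugation by the symmetry $1-2h$ interchanges $p$ and $xx^*$.
Since $h$ commutes with $w$, we have $u^k=\exp(\pi ih)=1-2h$.
Thus $u^{2k}=1$ and $p+u^kpu^{-k}=p+xx^*\le1-r$.
Finally $wr=r$ and $hr=0$, so $ur=r$.
\end{proof}

\begin{lemma}\label{lem:cut}
Let $r\in\calC$ be a nonzero projection, $a=a^*\in\calC$ and $\varepsilon>0$.
There are a nonzero projection $q\le r$ and $\lambda\in\R$ with $\lambda q\le qaq\le(\lambda+\varepsilon)q$.
\end{lemma}

\begin{proof}
Let $\lambda+\varepsilon$ be the largest point of the spectrum of $rar$ in $r\calC r$, and put $b=rar-\lambda r$.
Its positive part $b_+$ has norm $\varepsilon$. By (F1), there is a nonzero projection
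$q\in\overline{b_+\calC b_+}$. Then $q\le r$ and $qb_-=0$, so $qaq-\lambda q=qb_+q$.
\end{proof}

Let $\A$ be a unital Kirchberg algebra. By (F2) we may write
\[
\A=\A_0\otimes\OI\otimes\OI\otimes\cdots,
\]
where each $\A_n=\A_0\otimes\OI^{\otimes n}$, $n\ge0$, is isomorphic to $\A$.
We fix the following data for $n\in\N$.
\begin{itemize}
\item The integers $k_n=2^nn!$, together with $k_0=1$. Thus $k_n=2nk_{n-1}$.
\item A unitary $v_n$ in the $n$-th copy of $\OI$ whose spectrum is the set of all $k_n$-th roots of unity.
It exists because the unit of $\OI$ is a sum of $k_n$ nonzero projections.
\item Self-adjoint elements $a_n\in\A_n$ such that every self-adjoint element of $\A$ is the limit of a
subsequence of $(a_n)$.
\end{itemize}

\begin{proposition}\label{prop:sequence}
Put $u_0=1$ and $p_0=0$. For $n\in\N$ there are projections $h_n$ and $p_n\ne1$ in $\A_n$ and numbers
$\lambda_n\in\R$ such that
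\[
u_n=\exp(\pi ih_n/k_n)\,u_{n-1}v_n\qquad\text{and}\qquad q_n=1-p_n
\]
satisfy:
\begin{enumerate}[\rm (a)]
\item $u_n^{2k_n}=1$ and $u_nq_n=q_n$;
\item $p_{n-1}+u_n^{k_n}p_{n-1}u_n^{-k_n}\le p_n$;
\item $\lambda_nq_n\le q_na_nq_n\le(\lambda_n+1/n)q_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition (a) holds for $n=0$ with $q_0=1$. Suppose that step $n-1$ is complete, and put $w=u_{n-1}v_n$.
As $v_n$ commutes with $\A_{n-1}$ and $2k_{n-1}$ divides $k_n$, we have $w^{k_n}=1$.
Also $w$ commutes with $q_{n-1}$, and $wq_{n-1}=q_{n-1}\otimes v_n$ in $\A_n=\A_{n-1}\otimes\OI$.
So the spectral projections $f_\zeta$ of $w$ and $g_\zeta$ of $v_n$ satisfy
\[
f_\zeta q_{n-1}=q_{n-1}\otimes g_\zeta\ne0\qquad(\zeta^{k_n}=1).
\]
Apply Lemma \ref{lem:move} in $\A_n$ to $w$, $k_n$ and $p_{n-1}$ to get $h_n$ and $r$.
Then apply Lemma \ref{lem:cut} to $r$, $a_n$ and $1/n$ to get $q_n\le r$ and $\lambda_n$.
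This gives (c), and (a) and (b) follow from $q_n\le r$.
\end{proof}

Put $y_n=\exp(\pi ih_n/k_n)\cdots\exp(\pi ih_1/k_1)$, so that $u_n=y_nv_1\cdots v_n$.
Since $\|y_n-y_{n-1}\|\le\pi/k_n$, these unitaries converge to a unitary $y$, and $\|y-y_n\|\le2\pi/k_{n+1}$.
Define automorphisms of $\A$ by
\[
\gamma=\id\otimes\Ad v_1\otimes\Ad v_2\otimes\cdots,\qquad
\theta_n=\Ad y_n\circ\gamma,\qquad
\theta=\Ad y\circ\gamma .
\]
Then $\theta_n$ restricts to $\Ad u_n$ on $\A_n$, and
\begin{equation}\label{eq:close}
\|\theta^{k_n}-\theta_n^{k_n}\|\le k_n\|\theta-\theta_n\|\le2k_n\|y-y_n\|\le\frac{2\pi}{n+1}.
\end{equation}

\section{Invariant states}\label{sec:states}

The next lemma collects some standard arguments. Its last step is that of \cite[Lemma 3.3]{MS4}.

\begin{lemma}\label{lem:soft}
Let $\alpha$ be an automorphism of a unital $C^*$-algebra $\calC\ne\bbC$, and let $P\subset\calC$ be a
set of projections. Suppose that every $\alpha$-invariant state vanishes on $P$, and that at most one
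state vanishes on $P$. Then there is a pure state $\varphi$ which, for each $k\ne0$, is the only
$\alpha^k$-invariant state. Moreover, $\alpha$ is ergodic and aperiodic.
\end{lemma}

\begin{proof}
It suffices to consider $k\ge1$. For any state $\omega$, the weak$^*$ limit points of
\begin{equation}\label{eq:average}
\frac1N\sum_{j=0}^{N-1}\omega\circ\alpha^{kj}\qquad(N\to\infty)
\end{equation}
are $\alpha^k$-invariant states. In particular an $\alpha$-invariant state $\varphi$ exists, and by
hypothesis it is unique. The states vanishing on $P$ form a face of the state space. This face is
$\{\varphi\}$, so $\varphi$ is pure.

If a state $\psi$ is $\alpha^k$-invariant, then $\frac1k\sum_{j=0}^{k-1}\psi\circ\alpha^j$ is
$\alpha$-invariant and so equals $\varphi$. Purity gives $\psi=\varphi$.
If $\alpha^k(a)=a$, then evaluating \eqref{eq:average} at $a$ gives $\omega(a)=\varphi(a)$ for every
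state $\omega$, so $a$ is a scalar.
Finally, if $\alpha^k=\Ad u$, then $u$ is fixed by $\alpha^k$ and hence is a scalar.
Then $\alpha^k$ fixes all of $\calC$, contrary to $\calC\ne\bbC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
We check the hypotheses of Lemma \ref{lem:soft} for the automorphism $\theta$ and the projections
$P=\{p_n\mid n\in\N\}$ of Section \ref{sec:aut}.

Let $\psi$ be a $\theta$-invariant state. By Proposition \ref{prop:sequence} (b), the numbers $\psi(p_n)$
increase to a limit $c\in[0,1]$. By (b) and \eqref{eq:close},
\[
\psi(p_n)\ge\psi(p_{n-1})+\psi\bigl(\theta_n^{k_n}(p_{n-1})\bigr)\ge2\psi(p_{n-1})-\frac{2\pi}{n+1}.
\]
Hence $c\ge2c$. So $c=0$, and $\psi$ vanishes on $P$.

If $\psi$ is any state vanishing on $P$, then $\psi(a_n)=\psi(q_na_nq_n)$ by the Cauchy--Schwarz
inequality, and this number lies in $[\lambda_n,\lambda_n+1/n]$ by (c).
Two such states therefore differ by at most $1/n$ at $a_n$. By the choice of $(a_n)$ they are equal.
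\end{proof}

\begin{remark}
Nuclearity entered only through (F2). The proof applies unchanged to every separable unital simple
purely infinite $C^*$-algebra $\A$ with $\A\cong\A\otimes\OI$.
\end{remark}

\section{Examples}

The two theorems are now proved. We end by comparing $\theta$ with the automorphism used in \cite{MS}.

\medskip

{\bf 1.} The shift of Matsumoto and Sogabe:

In Section \ref{sec:univ}, index the basis $\{\delta_j\}$ by $\Z$ and put $S_j=L_{e\otimes\delta_j\otimes1}$.
By (F3), $\B$ has an automorphism which fixes $\T$ and sends $S_j$ to $S_{j+1}$.
Its restriction $\sigma$ to $e\B e$ is the automorphism of \cite{MS4,MS}.
Lemma \ref{lem:soft} applies to it with $P=\{S_jS_j^*\mid j\in\Z\}$.
Indeed, an invariant state takes a common value on these infinitely many orthogonal projections, so that value is $0$.
Next, $eH=\bbC e$ gives $eL_{\xi\otimes\delta_j\otimes a}\in S_j\T$.
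The spanning set in the proof of Lemma \ref{lem:simple} then shows that $e\B e$ is the closed span of
$e$ and the sets $S_j\B e$ and $e\B S_j^*$.
A state vanishing on $P$ vanishes on these sets by the Cauchy--Schwarz inequality, so there is at most one.
This recovers the unique ergodicity and purity statements of \cite[Section 6]{MS} for $\sigma$ itself.

\medskip

{\bf 2.} The automorphism $\theta$ of Section \ref{sec:aut}:

The automorphism $\theta_n^{2k_n}$ is the identity on $\A_n$, so \eqref{eq:close} gives
$\theta^{2k_n}(a)\to a$ for every $a\in\A$.
In contrast, $\|\sigma^k(S_0S_0^*)-S_0S_0^*\|=1$ for all $k\ne0$.
Hence $\theta$ is not conjugate to $\sigma$.

\end{document}
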